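# Shaping atomic imbalance in the exact dynamics of double-well lattices

Claude

*Autonomous unpublished manuscript*

**Abstract**

An infinite, isolated optical lattice with one atom per double well is studied without a mean-field approximation or relaxation terms. The longitudinal and transverse interactions are taken to share a summable spatial profile of one sign. A modulation of the tunneling frequency is constructed that makes the atomic imbalance trace, between short pulses, any slow continuous waveform up to an explicit amplitude. Morse sequences are a special case. During a smooth signal of duration $T$, any fixed number of atoms stays within $O(1/T)$ of a pure product state, uniformly in the dimension and the interaction range. For regulation that keeps the atoms in a pure product state, the amplitude and the rate $1/T$ are proved to be optimal, and the common profile to be necessary.

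**PACS**: 03.75.Lm; 03.67.Lx; 75.10.Jm

## 1. Introduction

Ultracold atoms in optical lattices are among the best controlled many-body systems [1,2]. When every site is split into two wells [3], an insulating lattice with one atom per site becomes a system of interacting pseudospins, whose order parameter is the imbalance between the wells [4].

Yukalov and Yukalova [5,6] proposed writing Morse sequences of ordered and disordered states by switching the tunneling frequency. They obtained these sequences numerically from three local-field equations, in which relaxation terms were essential. The model was later extended to mesoscopic disorder and atomic vibrations [7]. To our knowledge, the regulation has not been established for the many-body dynamics itself, where switching creates correlations and no reservoir removes them.

Other results on quantum control do not settle this question. Modulated tunneling can steer bosons in a single double well [8]. Tracking control [9] imposes a waveform on an observable, but its field is computed from the evolving many-body state and can become singular. Universality theorems for global driving [10,11] concern finite arrays and use additional control fields or designed inhomogeneities. Counterdiabatic driving between phases [12] adds new interactions.

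In the present paper, we prove that the tunneling frequency alone can shape the imbalance of an infinite homogeneous lattice in any dimension. The modulation is explicit and needs no feedback. We also find exactly which waveforms can be produced while the atoms remain in a pure product state.

Two known ideas enter the construction. Fast pulses change the anisotropy of a spin interaction [13,14], and anisotropic magnets have product ground states at special fields [15,16]. The difficulty is to follow these states in an infinite lattice without losing the sign of the imbalance. The volume-independent adiabatic theorem of Ref. [17] assumes exponentially decaying interactions and, like its infinite-volume form [18], rests on propagation bounds. We use instead an energy estimate that needs only summability.

## 2. Pulsed double-well lattice

Up to a constant, the lattice Hamiltonian is [5]

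$$
\hat H=-\Omega\sum_jS_j^x+\sum_{i\ne j}B_{ij}S_i^xS_j^x-\sum_{i\ne j}I_{ij}S_i^zS_j^z ,
\tag{1}
$$

with $j\in\mathbb Z^d$. We write $X=2S^x$, $Y=2S^y$, $Z=2S^z$. On the two lowest levels of a double well, $X|1\rangle=|1\rangle$ and $X|2\rangle=-|2\rangle$, while $Z$ exchanges the levels and $Y=iXZ$. We assume that

$$
I_{j,j+a}=Iw_a,\qquad B_{j,j+a}=Bw_a,\qquad w_a=w_{-a}\ge0,\qquad \sum_aw_a=1,
\tag{2}
$$

with $w_0=0$, $I>0$, and $B>-I/2$. This includes interactions between equivalent nearest neighbors, with $B$ comparable to $I$. It also includes every summable $I_{ij}\ge0$ when $B=0$. Negative $I$ is treated at the end of Sec. 3.

Let $b=B/(I+B)$, so that $|b|<1$, and let $\omega=\Omega/(I+B)$. With $1/(I+B)$ as the unit of time,

$$
H(t)=-\frac{\omega(t)}2\sum_jX_j+\frac14\sum_{j,a}w_a\left[bX_jX_{j+a}-(1-b)Z_jZ_{j+a}\right].
\tag{3}
$$

All states below are translation invariant. The tunneling intensity, Josephson current, and imbalance are $x=\langle X_0\rangle$, $y=\langle Y_0\rangle$, and $z=\langle Z_0\rangle$.

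The *strength* of a translation-invariant Hamiltonian with one- and two-body terms is the sum of the moduli of the coefficients of its Pauli terms containing the origin. At finite strength, the finite-lattice evolution of a local observable converges in norm as the lattice grows, uniformly on bounded time intervals (Theorem 6.2.4 of Ref. [19]). We work with this limiting dynamics. For a fixed modulation, its values of $x,y,z$ are the limits of the site averages over large cubes.

Consider the one-atom states

$$
|\pm\theta\rangle=e^{\pm i\theta Y/2}|1\rangle=\cos\frac\theta2\,|1\rangle\pm\sin\frac\theta2\,|2\rangle .
\tag{4}
$$

With $c=\cos\theta$ and $s=\sin\theta$, their Bloch vectors are $(c,0,\pm s)$ and their overlap is $c$. We use the range

$$
0<\theta\le\theta_b,\qquad \theta_b\equiv\arccos\sqrt{\max(b,0)},
\tag{5}
$$

and define a frequency $\bar\omega$ and an angle $\bar\varphi\in[0,\pi/4]$ by

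$$
\bar\omega=\frac{(1+b)c}{1+c^2},\qquad \sin^2\bar\varphi=\frac{c^2-b}{(1-b)(1+c^2)} .
\tag{6}
$$

Let $\theta(\tau)$ be twice continuously differentiable on $[0,1]$, with values in $[\theta_0,\theta_b]$, where $\theta_0>0$. For an integer $T\ge1$, divide $[0,T]$ into cycles of length $\eta=T^{-3}$. Let $\bar\omega_\nu$ and $\bar\varphi_\nu$ be the values (6) for $\theta(t/T)$ at the start of cycle $\nu$, and choose $\alpha_\nu\in\{0,\pi\}$ freely. In this cycle, the modulation is

$$
\omega(t)=\bar\omega_\nu+\dot\varphi(t),\qquad \varphi(0)=0 .
\tag{7}
$$

Here $\dot\varphi$ consists of rectangular pulses of length $\eta^2/2$, one at the start of each half-cycle. Their areas are chosen in $[0,2\pi)$ so that, modulo $2\pi$, the angle $\varphi$ equals $\alpha_\nu+\bar\varphi_\nu$ after the first pulse and $\alpha_\nu-\bar\varphi_\nu$ after the second. Thus $\omega(t)$ is nonnegative and piecewise constant. All the pulses together last for a time $T^{-2}$.

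The central estimate is the following.

*Let every atom start in the state $|\theta(0)\rangle$, and let the lattice evolve under Eqs. (3) and (7). For any set $\Lambda$ of $r$ sites, wherever located, and all $t\in[0,T]$, the reduced density matrix satisfies*

$$
\operatorname{Tr}\left|\rho_\Lambda(t)-\big(|\mathbf n\rangle\langle\mathbf n|\big)^{\otimes r}\right|\le\frac CT,\qquad
\mathbf n=(\cos\theta,\ \sin\theta\sin\varphi,\ \sin\theta\cos\varphi).
\tag{8}
$$

*Here $|\mathbf n\rangle$ has Bloch vector $\mathbf n$, with $\theta=\theta(t/T)$ and $\varphi=\varphi(t)$. The constant $C$ depends only on $r$, $b$, $\theta_0$, and bounds on $|\theta'|$ and $|\theta''|$. It does not depend on $d$ or $w_a$.*

The proof occupies the rest of this section and Sec. 3, where $C$ denotes various constants of this kind.

We pass to the frame rotating about the $x$ axis through the angle $\varphi(t)$. This replaces $\omega$ by $\bar\omega_\nu$ and $Z$ by $Z\cos\varphi-Y\sin\varphi$ in Eq. (3). The mixed terms $YZ+ZY$ have opposite signs in the two half-cycles, and the shift $\alpha_\nu$ drops out. Up to a constant, the average of the two half-cycle Hamiltonians is

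$$
\begin{aligned}
\bar H(\theta)&=\frac14\sum_{j,a}w_ah_{j,j+a},\\
h_{ij}&=1+bX_iX_j-(1-b)\left(\cos^2\bar\varphi\,Z_iZ_j+\sin^2\bar\varphi\,Y_iY_j\right)-\bar\omega(X_i+X_j).
\end{aligned}
\tag{9}
$$

On the subspace $X_iX_j=-1$, we have $h_{ij}=(1-b)(1-Z_iZ_j)$. Its eigenvalues are $0$ and $2(1-b)$, and its kernel is spanned by $|12\rangle+|21\rangle$. In the basis $|11\rangle,|22\rangle$ of the other subspace, Eq. (6) gives

$$
h_{ij}=\frac{1+b}{1+c^2}\begin{pmatrix}(1-c)^2&-s^2\\-s^2&(1+c)^2\end{pmatrix}.
$$

The eigenvalues are $0$ and $2(1+b)$, and the kernel is spanned by $(1+c)|11\rangle+(1-c)|22\rangle$. Hence the full kernel is spanned by $|\theta,\theta\rangle$ and $|-\theta,-\theta\rangle$. In other words, the choice (6) places $\bar H$ on the factorization line of Refs. [15,16].

For a finite set $\Lambda$, let $P_\Lambda$ project onto the span of $|\pm\theta\rangle^{\otimes\Lambda}$, and put $\Pi_\Lambda=1-P_\Lambda$. We have shown that

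$$
2(1-|b|)\,\Pi_{\{i,j\}}\le h_{ij}\le4\,\Pi_{\{i,j\}} .
\tag{10}
$$

It remains to bound the error of the averaging. The exact rotating-frame Hamiltonian is $H_{\rm rot}=\bar H(\theta(t/T))+W+V$. Here $W$ contains the mixed terms, extended over whole half-cycles, so that $M(t)=\int_0^tW\,dt'$ has strength at most $C\eta$. The remainder $V$ has strength at most $C$ during the pulses and $C\eta$ outside them. Its strength therefore integrates to at most $C\eta T$.

Expand an observable in Pauli strings, $O=\sum_\sigma o_\sigma\sigma$, and put $\|O\|_{(m)}=\sum_\sigma|o_\sigma|(1+|\sigma|)^m$, where $|\sigma|$ is the number of sites in the string. A Hamiltonian $H'$ of strength $J$ satisfies $\|[H',O]\|_{(m)}\le CJ\|O\|_{(m+1)}$ for $m=0,1$. In particular, the Heisenberg equation extends by continuity to observables with finite $\|O\|_{(1)}$.

Suppose that $\|O\|_{(2)}+\|\dot O\|_{(1)}\le C$, where the dot denotes explicit time dependence. In the identity

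$$
\langle i[W,O]\rangle=\frac d{dt}\langle i[M,O]\rangle-\langle i[M,\dot O]\rangle+\langle[H_{\rm rot},[M,O]]\rangle ,
$$

all three averages on the right are bounded by $C\eta$. Since $\eta T=T^{-2}$, integrating the Heisenberg equation gives

$$
\left|\langle O\rangle_t-\langle O\rangle_0-\int_0^t\langle\dot O+i[\bar H,O]\rangle\,dt'\right|\le\frac C{T^2}\qquad(0\le t\le T).
\tag{11}
$$

## 3. Stability of product states

In this section, averages refer to the exact state in the rotating frame. Introduce the energy per site and the bond defect probabilities,

$$
e=\langle g\rangle,\qquad g=\frac14\sum_aw_ah_{0,a},\qquad e_a=\langle\Pi_{\{0,a\}}\rangle .
$$

By Eq. (10) and the Cauchy–Schwarz inequality, $\sum_aw_ae_a\le Ce$ and $\sum_aw_a\sqrt{e_a}\le C\sqrt e$. We also put $c_0=\max(\cos\theta_0,1/2)<1$.

*Defects in a cluster.* If two finite sets intersect, then

$$
\Pi_{\Lambda\cup\Lambda'}\le\Gamma\,(\Pi_\Lambda+\Pi_{\Lambda'}),
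\tag{12}
$$

where $\Gamma\ge1$ depends only on $\theta_0$. This is an elementary variant of the overlap estimates used for frustration-free chains [20].

To prove it, split the union into the blocks $\Lambda\setminus\Lambda'$, $\Lambda\cap\Lambda'$, and $\Lambda'\setminus\Lambda$. The claim is trivial if a block is empty. Otherwise, the product of the three block projectors $P$ commutes with all operators in Eq. (12), and $\Pi_\Lambda+\Pi_{\Lambda'}\ge1$ on its kernel.

On its range, each block is a two-level system spanned by two vectors with overlap in $[0,c_0]$. In the nonorthogonal product basis of these vectors, $\ker\Pi_\Lambda$ requires the first two signs to agree, and $\ker\Pi_{\Lambda'}$ requires the last two to agree. So the kernel of $\Pi_\Lambda+\Pi_{\Lambda'}$ is exactly the two-dimensional range of $P_{\Lambda\cup\Lambda'}$. The third lowest eigenvalue is positive and continuous on the compact set $[0,c_0]^3$ of overlaps, which proves Eq. (12).

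Now take a segment $\{j,j+a,\dots,j+na\}$. By Eq. (12) and translation invariance, doubling $n$ multiplies $\langle\Pi\rangle$ by at most $2\Gamma$. Also, $\Pi_\Lambda$ increases with $\Lambda$. Thus $\langle\Pi\rangle\le(2n)^\kappa e_a$ for the segment, where $\kappa=\log_2(2\Gamma)$. If $\Lambda$ is a connected union of at most two such segments and one bond of displacement $a'$, Eq. (12) gives

$$
\langle\Pi_\Lambda\rangle\le Cn^\kappa(e_a+e_{a'}).
\tag{13}
$$

The term $e_{a'}$ is absent for a single segment.

*Null operators.* Let $|\pm\rangle$ be the infinite products of the states (4). Call a self-adjoint operator $D$ *null* if $D|\pm\rangle=0$. Suppose that self-adjoint operators $D_n$, supported in increasing finite sets $\Lambda_n$, satisfy $\|D-D_n\|\le\mu c_0^n$ for $n\ge0$, with $D_0=0$. Then a null $D$ obeys

$$
|\langle D\rangle|\le C\mu\sum_{n\ge1}c_0^n\,\langle\Pi_{\Lambda_n}\rangle .
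\tag{14}
$$

Relative bounds of this type are familiar from the theory of gap stability [21].

Indeed, $D_n$ maps each of $|\pm\theta\rangle^{\otimes\Lambda_n}$ to a vector of norm at most $\mu c_0^n$. The Gram matrix of these two states is at least $1-c_0$, so $\|D_nP_{\Lambda_n}\|\le C\mu c_0^n$. Therefore $\tilde D_n=\Pi_{\Lambda_n}D_n\Pi_{\Lambda_n}$ is within $C\mu c_0^n$ of $D$. With $\tilde D_0=0$, each difference $\tilde D_n-\tilde D_{n-1}$ has norm at most $C\mu c_0^n$ and annihilates the range of $P_{\Lambda_n}$. It thus lies between $\pm C\mu c_0^n\Pi_{\Lambda_n}$. Summing over $n$ proves Eq. (14).

*The sign operator.* Small energy does not distinguish $|+\rangle$ from $|-\rangle$. To tell them apart, take a sequence of distinct sites $j_0,j_1,\dots$ and define

$$
\Psi=s\sum_{l\ge0}c^l\,X_{j_0}\cdots X_{j_{l-1}}Z_{j_l}.
\tag{15}
$$

This is the spin form of a Majorana edge operator, known for factorized chains from Ref. [22]. Its strings anticommute pairwise. Hence $\Psi^2=1$, and the tail $l\ge n$ has norm $c^n$. Because $\pm sZ|\pm\theta\rangle=(1-cX)|\pm\theta\rangle$, the sum telescopes on the product states, giving

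$$
\Psi|\pm\rangle=\pm|\pm\rangle .
\tag{16}
$$

Let $\Psi_{j,a}$ be the operator (15) for the ray $j,j+a,j+2a,\dots$. We average over rays with the weights of the interaction, defining

$$
\bar\Psi=\sum_aw_a\Psi_{0,a},\qquad K_{j,a}=\frac12Y_j\Psi_{j+a,a},\qquad K=\sum_aw_aK_{0,a}.
\tag{17}
$$

Since $iK_{j,a}|\pm\rangle=\pm(i/2)Y_j|\pm\rangle$, the operator $iK_{j,a}$ differentiates the factor at site $j$ with respect to $\theta$, in both product states at once. It is an explicit local generator of adiabatic transport in the sense of Ref. [23].

*Estimates linear in the energy.* We next prove that

$$
|\langle i[\bar H,\bar\Psi]\rangle|\le Ce,\qquad |\langle\partial_\theta g+i[\bar H,K]\rangle|\le Ce .
\tag{18}
$$

Write a bond meeting the ray $0,a,2a,\dots$ as $\{ma,ma+a'\}$, where $ma$ is its first site on the ray, and let $h$ be its bond operator. By Eq. (16), $i[h,\Psi_{0,a}]$ is null. If $m\ge1$, then $h$ commutes with $Y_0$, so $i[h,K_{0,a}]$ is null as well.

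Only strings reaching the site $ma$ contribute to these commutators. Truncate them at the site $(m+n)a$ and apply Eqs. (13) and (14) with $\mu=Cc_0^m$. Each average is bounded in modulus by

$$
C\sum_{n\ge1}c_0^{m+n}(m+n)^\kappa(e_a+e_{a'}).
$$

Multiplying by $w_aw_{a'}$ and summing over $m,a,a'$ gives at most $Ce$. This proves the first inequality. It also accounts for all terms of the second whose bonds avoid the origin.

By translation invariance and $w_{a'}=w_{-a'}$, the remaining terms equal $\frac14\sum_{a,a'}w_aw_{a'}\langle D_{a,a'}\rangle$, where

$$
D_{a,a'}=\partial_\theta h_{0,a'}+i[h_{0,a'},K_{0,a}+K_{a',a}] .
$$

Differentiating $h_{0,a'}|\pm\theta,\pm\theta\rangle=0$ shows that $D_{a,a'}$ is null. Its truncations are supported on two segments of step $a$, joined by the bond $\{0,a'\}$. Equations (13) and (14) give $|\langle D_{a,a'}\rangle|\le C(e_a+e_{a'})$, which completes the proof of Eq. (18).

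*Estimates of order $\sqrt e$.* Fix a site $j$. Let $\Psi'$ be the operator (15) for the ray $j+a,j+2a,\dots$ with at most $r$ sites deleted, and put

$$
u=cX_j+sZ_j\Psi',\qquad v=-sX_j+cZ_j\Psi' .
\tag{19}
$$

The operators $u,v,Y_j$ square to one, anticommute pairwise, and commute with $\Psi'$. The operator $1-u$ is null, so $\langle1-u\rangle\le Ce_a$ by Eqs. (13) and (14). A self-adjoint $A$ that anticommutes with $u$ satisfies $2A=A(1-u)+(1-u)A$. Since $(1-u)^2=2(1-u)$, the Cauchy–Schwarz inequality yields

$$
|\langle A\rangle|\le\|A\|\sqrt{2\langle1-u\rangle}\le C\|A\|\sqrt{e_a}.
\tag{20}
$$

Let $u_l,v_l$ be the operators (19) for $j=la$, with no sites deleted. Differentiating the recursion $\Psi_{0,a}=sZ_0+cX_0\Psi_{a,a}$ and iterating, we find

$$
\partial_\theta\Psi_{0,a}=\sum_{l\ge0}c^l\,X_0\cdots X_{(l-1)a}\,v_l\,\Psi_{(l+1)a,a}.
$$

The term containing $v_l$ anticommutes with $u_l$. The same holds in the corresponding expansion of $\partial_\theta K_{0,a}=\frac12Y_0\partial_\theta\Psi_{a,a}$, and $K_{0,a}$ anticommutes with $u_0$. Applying Eq. (20) term by term and averaging over $a$ gives

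$$
|\langle K\rangle|+|\langle\partial_\theta K\rangle|+|\langle\partial_\theta\bar\Psi\rangle|\le C\sqrt e .
\tag{21}
$$

*Evolution of the energy and the sign.* Apply Eq. (11) to the corrected energy $O=g+\dot\theta K$. The required norms are bounded uniformly in $w_a$, because the string coefficients decrease geometrically. Since $\bar H$ is the sum of the translates of $g$, translation invariance gives $\langle[\bar H,g]\rangle=0$. Hence

$$
\langle\dot O+i[\bar H,O]\rangle=\dot\theta\,\langle\partial_\theta g+i[\bar H,K]\rangle+\ddot\theta\,\langle K\rangle+\dot\theta^2\langle\partial_\theta K\rangle .
$$

We have $|\dot\theta|\le C/T$, $|\ddot\theta|\le C/T^2$, and $e(0)=0$. Equations (18) and (21) then give

$$
e(t)\le\frac{C\sqrt{e(t)}}T+C\int_0^t\left(\frac eT+\frac{\sqrt e}{T^2}\right)dt'+\frac C{T^2}.
$$

Young's inequality reduces this to $e(t)\le CT^{-2}+CT^{-1}\int_0^te\,dt'$, so Gronwall's inequality bounds $e$ by $C/T^2$.

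Next apply Eq. (11) to $\bar\Psi$, whose initial average is one. By Eqs. (18) and (21), the integrand is at most $Ce+C\sqrt e/T\le C/T^2$ in modulus. Thus, throughout $[0,T]$,

$$
e\le\frac C{T^2},\qquad 1-\langle\bar\Psi\rangle\le\frac CT .
\tag{22}
$$

It is essential here that Eq. (18) is linear in $e$. A bound of order $\sqrt e$ would allow the sign to be lost within the time $T$.

*Factorization.* Let $j\in\Lambda$, and let $A$ be a Pauli string on $\Lambda\setminus\{j\}$. In Eq. (19), delete the sites of $\Lambda$ from the ray, so that $A$ commutes with $u$, $v$, and $\Psi'$. Write

$$
X_j=cu-sv,\qquad Z_j=su+cv+Z_j(1-\Psi').
$$

The averages of $vA$ and $Y_jA$ obey Eq. (20). Since $1-u$ and $1-\Psi'$ are nonnegative and commute with the factors multiplying them,

$$
|\langle(1-u)A\rangle|\le Ce_a,\qquad
|\langle Z_j(1-\Psi')A\rangle|\le\langle1-\Psi'\rangle\le\langle1-\Psi_{j,a}\rangle+Ce_a .
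$$

The last step applies Eqs. (13) and (14) to the null operator $\Psi'-\Psi_{j,a}$. Averaging over $a$ and using Eq. (22), we obtain

$$
|\langle(X_j-c)A\rangle|+|\langle Y_jA\rangle|+|\langle(Z_j-s)A\rangle|\le\frac CT .
\tag{23}
$$

By induction on the number of sites, all $4^r$ Pauli averages on $\Lambda$ are within $C/T$ of their values in $|+\rangle$. Returning to the laboratory frame proves Eq. (8).

Two extensions follow. First, any translation-invariant one- or two-body perturbation of strength at most $\eta$ can be included in $V$. Examples are a small tilt of the wells or a small violation of Eq. (2).

Second, let $I<0$ and $B/I>-1/2$, with time unit $1/|I+B|$. Set $\omega=0$ between pulses, define $\dot\varphi=\omega+\bar\omega_\nu$, and choose the areas so that each pulse ends at the same angle as before. The drift of $\varphi$ between pulses is $O(\eta)$ and enters $V$. The averaged Hamiltonian becomes $-\bar H$, and the proof applies with $O=g-\dot\theta K$.

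## 4. Limits of coherent regulation

We now ask what any other modulation could achieve. We return to the laboratory frame and drop condition (2). The dimensionless couplings $I_a=I_{j,j+a}$ and $B_a=B_{j,j+a}$ need only be even and absolutely summable. The function $\omega(t)$ may have either sign and any size.

Call an evolution *coherent with accuracy $\Delta$* if, at each time, all density matrices of at most three sites are within $\Delta$, in trace norm, of those of some homogeneous pure product state. By Eq. (8), modulation (7) is coherent with $\Delta=O(1/T)$.

*Every evolution that is coherent with accuracy $\Delta$ satisfies, for each $a\ne0$,*

$$
|I_a|\,\left|x^2(t_2)-x^2(t_1)\right|\le C\Delta\,(1+|t_2-t_1|),
\tag{24}
$$

$$
\left|\int_t^{t+1}\left\{I_a\left[(1+x^2)z^2-1+x^2\right]-B_a(1-x^2)^2\right\}dt'\right|\le C\Delta .
\tag{25}
$$

*In this section, constants depend only on the couplings, and not on $\omega(t)$.*

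For the proof, introduce the covariances

$$
G=\langle X_0X_a\rangle-x^2,\qquad
F=z\left(\langle X_0Y_a\rangle-xy\right)-y\left(\langle X_0Z_a\rangle-xz\right).
$$

Both are $O(\Delta)$. Both are invariant under rotations about the $x$ axis, so $\omega$ drops out of their equations of motion. The remaining terms involve at most three sites and have summable coefficients. Up to $O(\Delta)$, they can therefore be evaluated in a pure product state.

In such a state, only the bond $\{0,a\}$ changes a covariance between these two sites. Any other bond leaves one of the two centered factors untouched, and that factor has zero mean. It thus suffices to use the pair Hamiltonian $(B_aX_0X_a-I_aZ_0Z_a)/2$. This Hamiltonian conserves $X_0X_a$ and, in a product state, gives

$$
\dot x=I_ayz,\qquad \dot y=-(I_a+B_a)xz,\qquad \dot z=B_axy,
$$

$$
\frac d{dt}\langle X_0Y_a\rangle=-B_az,\qquad \frac d{dt}\langle X_0Z_a\rangle=(I_a+B_a)y .
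$$

Using $x^2+y^2+z^2=1+O(\Delta)$, we find for the full lattice

$$
\dot G=-2I_axyz+O(\Delta),\qquad
\dot F=I_a(x^2z^2-y^2)-B_a(1-x^2)^2+O(\Delta).
$$

Eliminating $y^2$ from the second equation and integrating proves Eq. (25). The full lattice also obeys $\dot x=I_{\rm tot}\,yz+O(\Delta)$, where $I_{\rm tot}=\sum_aI_a$. Hence the derivative of $I_{\rm tot}G+I_ax^2$ is $O(\Delta)$, which proves Eq. (24).

These inequalities have three consequences.

First, the two interactions must be proportional. Combining Eq. (25) for two displacements and using $z^2\le1-x^2$ gives

$$
|I_aB_{a'}-I_{a'}B_a|\int_t^{t+1}z^4\,dt'\le C\Delta .
$$

Without proportionality, no nonzero imbalance can be held for a unit time with arbitrarily small $\Delta$.

Second, the amplitude is limited. Under condition (2), we have $I_a=(1-b)w_a$ and $B_a=bw_a$. By Eq. (24), $x^2$ is constant up to $O(\Delta)$ over a unit time. Equation (25) then becomes

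$$
\int_t^{t+1}z^2\,dt'=\zeta^2(x(t))+O(\Delta),\qquad
\zeta(x)\equiv\sqrt{\frac{(1-x^2)(1-bx^2)}{(1-b)(1+x^2)}} .
\tag{26}
$$

For $b\le0$, we have $\zeta^2\le1/(1-b)$. For $b>0$, the identity

$$
\zeta^2(x)-(1-x^2)=\frac{(1-x^2)(b-x^2)}{(1-b)(1+x^2)}
$$

and the bound $z^2\le1-x^2$ force $x^2\ge b-O(\Delta)$. In both cases,

$$
\int_t^{t+1}z^2\,dt'\le z_{\max}^2+O(\Delta),\qquad
z_{\max}\equiv\min\left\{\sqrt{1-b},\ \frac1{\sqrt{1-b}}\right\}.
\tag{27}
$$

Third, the rate in Eq. (8) is optimal. For small $\Delta$, Eq. (26) shows that a fixed change of the mean-square imbalance requires a fixed change of $x^2$. By Eq. (24), making this change within a time $T\ge1$ forces $\Delta\ge{\rm const}/T$.

## 5. Shaping atomic imbalance

Modulation (7) reaches the whole range allowed by Eq. (27). Indeed, Eq. (6) gives $\sin\theta\cos\bar\varphi=\zeta(\cos\theta)$. Outside the pulses, Eq. (8) therefore yields

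$$
z(t)=\cos\alpha_\nu\;\zeta\big(\cos\theta(t/T)\big)+O(1/T).
\tag{28}
$$

Moreover,

$$
\frac{d\ln\zeta^2}{d(x^2)}=-\frac1{1-x^2}-\frac b{1-bx^2}-\frac1{1+x^2}<0 .
$$

So $\zeta(\cos\theta)$ increases continuously from $0$ to $z_{\max}$ as $\theta$ runs from $0$ to $\theta_b$.

Let $f$ be continuous on $[0,1]$, with $|f|\le z_{\max}$. The equation $\zeta(\cos\theta)=|f(\tau)|$ has a continuous solution, which can be approximated uniformly by a smooth $\theta(\tau)$ with values in $(0,\theta_b]$. Choose $\alpha_\nu=0$ or $\pi$ according to the sign of $f$ at the start of each cycle, and then take $T$ large. Equation (28) shows that $z(t)$ follows $f(t/T)$.

Conversely, if $|f|$ exceeds $z_{\max}$ somewhere, it does so by a fixed margin on an interval. Following it there with small $\Delta$ contradicts Eq. (27). This proves the main result.

*Let the interactions satisfy Eq. (2), and let $f$ be continuous on $[0,1]$. The condition $\max|f|\le z_{\max}$ is necessary and sufficient for the following property. For every $\delta>0$ and all sufficiently large integers $T$, there are a homogeneous initial product state and a modulation $\omega(t)\ge0$ whose evolution is coherent with accuracy $\delta$ and satisfies*

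$$
|z(t)-f(t/T)|\le\delta
\tag{29}
$$

*on $[0,T]$, outside a set of times of total length at most $\delta$.*

For $B=0$, we have $z_{\max}=1$. In that case, every continuous waveform within the physical range of the imbalance can be produced.

Morse sequences are obtained by alternating plateaus of $\theta(\tau)$. For $b\ge0$, an ordered plateau has $\theta=\theta_b$ and needs no pulses. There $\omega=\sqrt b$, and $(x,y,z)$ stays near $(\sqrt b,0,\sqrt{1-b})$. On a plateau with small $\theta=\theta_0$, the averages stay within $\theta_0+C/T$ of the disordered point $(1,0,0)$, even during the pulses. The small remaining order carries the sign to the next letter. The relative lengths of the plateaus are arbitrary, and the ramps can occupy an arbitrarily small fraction of the message.

It is instructive to compare this with the local-field equations of Ref. [5], which have an ordered fixed point $(\omega,0,\sqrt{1-\omega^2})$ for every $0\le\omega<1$. A Bloch vector of nearly unit length implies small $\Delta$, so Eq. (26) applies to these points. In an isolated lattice with fixed couplings, only the point with $\omega^2=b$ can be held to arbitrary accuracy, whatever the modulation. For the value $b=0.5$ used in Ref. [5], the largest coherent imbalance is $1/\sqrt2$.

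The result has several limitations. It concerns the two-level Hamiltonian (1) and uses pulse heights of up to $4\pi T^6$, which we have not optimized. Our constant in Eq. (8) grows rapidly with the number of ramps and as $\theta_0\to0$, so we give no practical estimate of the time needed for a long message. The construction does not cover profiles $w_a$ that change sign. Finally, Eq. (27) does not exclude a larger imbalance in entangled states.

In conclusion, modulating the tunneling frequency suffices to shape the atomic imbalance in the exact dynamics of an infinite double-well lattice, in any dimension and without relaxation. The two-level sequences of Ref. [5] are thereby extended to all continuous waveforms bounded by $z_{\max}$. For coherent regulation, this amplitude and the error rate $1/T$ cannot be improved.
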